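\documentclass[11pt,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{A short justification of discrete nonlinear Schr\"{o}dinger equations\\
for small-amplitude weakly coupled oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pelinovsky, Penati, and Paleari proved that discrete nonlinear Schr\"{o}dinger
equations describe small oscillations of a weakly coupled Klein--Gordon lattice
over long times. We give a simpler proof of their error bounds. The first Fourier
coefficient of the exact solution, taken over a sliding window of one period,
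satisfies the Schr\"{o}dinger equation with a remainder that is small for all
times. One linear Gronwall inequality then gives the bounds on the standard and
extended time scales, for the usual equation and for its generalizations of every
order. The proof needs no corrector, residual expansion, continuation argument,
or normal form theorem.
\end{abstract}

\section{Introduction}

This paper concerns a chain of identical anharmonic oscillators governed by the
discrete Klein--Gordon (dKG) equation
\begin{equation}
\label{KG}
\ddot\xi_j+\xi_j+\rho\,\xi_j^3=\eps(\xi_{j+1}+\xi_{j-1}),\qquad j\in\Z .
\end{equation}
The displacements are $\rho^{1/2}\xi_j(t)\in\R$, so $\rho$ measures the squared
amplitude, while $\eps$ measures the coupling. We assume throughout that
$0<\rho\le\eps\le\frac16$. Solutions in $\ell^2(\Z)$ conserve the energy
\begin{equation}
\label{energy}
H=\frac12\sum_{j\in\Z}\bigl(\dot\xi_j^2+\xi_j^2-2\eps\,\xi_j\xi_{j+1}\bigr)
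+\frac\rho4\sum_{j\in\Z}\xi_j^4 .
\end{equation}

Breathers and standing waves of such chains are commonly studied through the
discrete nonlinear Schr\"{o}dinger (dNLS) equation
\begin{equation}
\label{dNLS}
2ia_j'+3\nu|a_j|^2a_j=a_{j+1}+a_{j-1},\qquad \nu=\rho/\eps ,
\end{equation}
where the prime is the derivative in the slow time $\eps t$ (see, e.g.,
\cite{MJKA}). A solution of (\ref{dNLS}) defines the approximation
\begin{equation}
\label{X}
X_j=b_j+\bar b_j+\frac\rho8\bigl(b_j^3+\bar b_j^3\bigr),\qquad
b_j(t)=a_j(\eps t)e^{it},
\end{equation}
whose error we measure by
\[
d(t):=\|\xi(t)-X(t)\|_{\ell^2}+\|\dot\xi(t)-\dot X(t)\|_{\ell^2}.
\]
The main theorem of Pelinovsky, Penati, and Paleari \cite[Theorem 1]{PPP} states
that, for $\eps^2\ll\rho\le\eps$, an initial error of order $\rho^{-1}\eps^2$
keeps this order over times $\Oh(\rho^{-1})$. Their Theorems 2--4 extend the
result to times $\Oh(\rho^{-1}|\log\rho|)$ and to a generalized dNLS equation.

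Two proofs are given in \cite{PPP}. The shorter one substitutes $X$ into
(\ref{KG}). The third harmonic in (\ref{X}) is a corrector, chosen to cancel the
largest part of the residual. The remaining seven groups of terms are estimated
using two time derivatives of $a$, and they are computed again for the generalized
equation. A time-dependent energy of the error then obeys a nonlinear differential
inequality, which is closed by a continuation argument on each time scale. The
other proof rests on the resonant normal form theorem of \cite{PP}.

We go in the opposite direction and substitute the exact dKG solution into the
dNLS equation, after applying the sliding Fourier coefficient
\begin{equation}
\label{average}
\avg{f}(t):=\frac1{2\pi}\int_0^{2\pi}f(t+s)\,e^{-is}\,ds .
\end{equation}
This operation commutes with the linear part of the equation, so only
$\avg{\xi^3}$ has to be approximated. That term already carries the factor $\rho$,
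and it is enough to know that the motion is harmonic up to $\Oh(\eps)$ during a
single period. The nonresonant harmonics integrate to zero, so no corrector has to
be found. Conservation of $H$ makes all of this uniform in time, so no continuation
argument is needed. The outcome is one estimate, Proposition \ref{prop}, from which
Theorems 1--4 of \cite{PPP} follow by choosing parameters. The only outside tools
are the basic existence theory of ordinary differential equations in a Banach space
and Gronwall's inequality.

Several ingredients come from earlier work. Local time averages were used by
Eckhaus \cite{Eckhaus} to prove averaging theorems (see also
\cite[Chapter 4]{SVM}), and the coefficients (\ref{average}) are the basis of the
generalized averaging method for power circuits \cite{SNLV}. The classical
first-order averaging theorem covers times $\Oh(\eps^{-1})$; it is the exact
treatment of the linear part that lets us reach the longer times $\Oh(\rho^{-1})$.
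For time-periodic solutions of the dKG equation, a reduction to the first Fourier
coefficient is proposed in \cite[Section 4]{PPP} and carried out in \cite{PPP2}.
Complex first-order variables and energy bounds are standard in the
nonrelativistic limit of the Klein--Gordon equation \cite{MN}, and our last step,
Duhamel's formula with a unitary group, also appears in \cite[Section 3.4]{PPP}.
The scheme based on a corrector and a residual is that of Kirrmann, Schneider, and
Mielke \cite{KSM}. It was applied to Newton's cradle in \cite{BDJ}, including
logarithmically extended times, and to damped and driven dKG lattices in
\cite{Muda1,Muda2}. We know of no earlier proof of the bounds of \cite{PPP} by
means of (\ref{average}).

Section 2 contains the statements and their complete proofs. Section 3 describes
further applications and the limits of the method.

\section{Justification of the dNLS equation with a sliding average}

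We write $\|\cdot\|$ for the norm of $\ell^2=\ell^2(\Z)$ and for the operator
norm. Products of sequences are taken pointwise, so $\|uv\|\le\|u\|\|v\|$.
Changing one factor at a time gives
\begin{equation}
\label{cubic}
\|u^3-v^3\|,\ \ \bigl\||u|^2u-|v|^2v\bigr\|\ \le\ 3R^2\|u-v\|
\qquad\text{if }\|u\|,\|v\|\le R .
\end{equation}
For real sequences $u$ and $v$, we also have
\begin{equation}
\label{norms}
\|u-iv\|\le\|u\|+\|v\|\le\sqrt2\,\|u-iv\| .
\end{equation}

Let $(Su)_j:=u_{j+1}+u_{j-1}$, so that $\|S\|\le2$. In the variable
$b(t)=a(\eps t)e^{it}$, equation (\ref{dNLS}) becomes
\begin{equation}
\label{b-eq}
\dot b=iWb+\frac{3i}{2}\rho\,|b|^2b ,
\end{equation}
with $W=I-\frac\eps2S$. To cover the generalized equations at the same time, we
allow $W$ to be any real symmetric operator with $\|W-I\|\le2\eps$, and we set
\[
\eta:=\|I-\eps S-W^2\| .
\]
In all cases $\eta\le6\eps+4\eps^2\le7\eps$. For equation (\ref{dNLS}), we have
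$\eta=\frac14\eps^2\|S^2\|\le\eps^2$.

\subsection{Preliminary estimates}

Fix $M>0$ and suppose that
\begin{equation}
\label{data}
\|b(0)\|\le M,\qquad \|\xi(0)\|+\|\dot\xi(0)\|\le M,\qquad
\eps\le(6+M^2)^{-1}.
\end{equation}
The symbol $\Oh(\delta)$ stands for a term of norm at most $C\delta$, where $C$
depends only on $M$. In particular, such bounds are uniform in $t\in\R$.

Equations (\ref{KG}) and (\ref{b-eq}) are ordinary differential equations whose
vector fields are Lipschitz on bounded sets, by (\ref{cubic}). Their solutions are
therefore unique and exist as long as they stay bounded. The first two lemmas
record what the conservation laws give.

\begin{lemma}
\label{lemma-b}
Every solution of (\ref{b-eq}) in $\ell^2$ is global, with $\|b(t)\|=\|b(0)\|$.
The sequence $X$ built from $b$ in (\ref{X}) satisfies
\begin{equation}
\label{X-b}
X-i\dot X=2b+\Oh(\eps),
\end{equation}
where the constant depends only on an upper bound for $\|b(0)\|$.
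\end{lemma}

\begin{proof}
The norm is conserved because the inner products of $Wb$ and $|b|^2b$ with $b$ are
real. Equation (\ref{b-eq}) then gives $\dot b=ib+\Oh(\eps)$. Hence
$X=b+\bar b+\Oh(\eps)$ and $\dot X=i(b-\bar b)+\Oh(\eps)$.
\end{proof}

\begin{lemma}
\label{lemma-xi}
Under (\ref{data}), the solution of (\ref{KG}) is global, with
$\|\xi(t)\|^2+\|\dot\xi(t)\|^2\le2M^2$.
\end{lemma}

\begin{proof}
The quartic term of (\ref{energy}) is nonnegative. Evaluating $H$ at the times $t$
and $0$, we find
\[
(1-2\eps)\bigl(\|\xi(t)\|^2+\|\dot\xi(t)\|^2\bigr)\le2H
\le\bigl(1+2\eps+\tfrac12\eps M^2\bigr)M^2\le2(1-2\eps)M^2 . \qedhere
\]
\end{proof}

The next lemma is the key step. With the notation (\ref{average}), define
\[
z:=\tfrac12\bigl(W\xi-i\dot\xi\bigr),\qquad \psi:=\avg{z}.
\]

\begin{lemma}
\label{lemma-psi}
Under (\ref{data}), for all $t\in\R$ we have $\|\psi(t)\|\le M$ and
\begin{align}
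\xi-i\dot\xi&=2\psi+\Oh(\eps), \label{xi-psi}\\
\dot\psi&=iW\psi+\frac{3i}{2}\rho\,|\psi|^2\psi+\Oh(\eps\rho+\eta).
\label{psi-eq}
\end{align}
\end{lemma}

\begin{proof}
Since $\|W\|\le\frac43<\sqrt2$, Lemma \ref{lemma-xi} gives
$4\|z\|^2=\|W\xi\|^2+\|\dot\xi\|^2\le4M^2$, and so $\|\psi\|\le M$.
By (\ref{KG}),
\begin{equation}
\label{z-eq}
\dot z=iWz+\frac i2\rho\,\xi^3+\frac i2\,(I-\eps S-W^2)\xi .
\end{equation}
The average (\ref{average}) commutes with $d/dt$ and with $W$. Therefore
\begin{equation}
\label{averaged}
\dot\psi=iW\psi+\frac i2\rho\,\avg{\xi^3}+\Oh(\eta).
\end{equation}

It remains to compute $\avg{\xi^3}$. Equation (\ref{z-eq}) shows that
$\dot z=iz+\Oh(\eps)$. Thus the function $s\mapsto z(t+s)e^{-is}$ has derivative
$\Oh(\eps)$, and on $[0,2\pi]$ it differs by $\Oh(\eps)$ from its mean value, which
is $\psi(t)$. Since $\xi-i\dot\xi=2z+\Oh(\eps)$, we obtain
\[
\xi(t+s)-i\dot\xi(t+s)=2\psi(t)e^{is}+\Oh(\eps),\qquad 0\le s\le2\pi .
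\]
At $s=0$, this is (\ref{xi-psi}). Taking the real part, cubing it, and using
(\ref{cubic}) with $R=2M$, we get
\[
\avg{\xi^3}(t)
=\frac1{2\pi}\int_0^{2\pi}\bigl(\psi(t)e^{is}+\bar\psi(t)e^{-is}\bigr)^3e^{-is}\,ds
+\Oh(\eps)
=3|\psi(t)|^2\psi(t)+\Oh(\eps).
\]
Inserting this into (\ref{averaged}) proves (\ref{psi-eq}).
\end{proof}

\subsection{Error bound on the dNLS time scale}

We can now prove the main theorem of \cite{PPP}.

\begin{theorem}
\label{thm-main}
Fix $a(0)\in\ell^2$, $C_0>0$, and $\tau_0>0$, and let $X$ be given by
(\ref{dNLS}) and (\ref{X}). There exist $\eps_0>0$ and $C>0$ with the following
property. If $0<\eps<\eps_0$, $\eps^2\le\rho\le\eps$, and $\xi$ solves (\ref{KG})
with $d(0)\le C_0\rho^{-1}\eps^2$, then
\[
d(t)\le C\rho^{-1}\eps^2\qquad\text{for } |t|\le\tau_0\rho^{-1}.
\]
\end{theorem}

\begin{remark}
Theorem 1 of \cite{PPP} makes this assertion for $\eps^2\ll\rho\le\eps$ and for
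some $C_0>0$.
\end{remark}

\begin{remark}
We keep the third harmonic in (\ref{X}) only so that our statements agree with
those of \cite{PPP}. It is absorbed in the remainder of (\ref{X-b}), and all results
hold equally for $X=b+\bar b$.
\end{remark}

The theorem is a special case of the following estimate, which holds for all times
and for every $W$ as above.

\begin{proposition}
\label{prop}
Let $\xi$ and $b$ solve (\ref{KG}) and (\ref{b-eq}), and assume (\ref{data}). Then,
with $K:=\frac92M^2$ and a constant $C$ that depends only on $M$,
\begin{equation}
\label{master}
d(t)\le C\bigl(d(0)+\eps+\rho^{-1}\eta\bigr)e^{K\rho|t|},\qquad t\in\R .
\end{equation}
\end{proposition}

\begin{proof}
Put $w:=\psi-b$ and subtract (\ref{b-eq}) from (\ref{psi-eq}). The group $e^{itW}$
is unitary, and $\|\psi\|,\|b\|\le M$ at all times. Hence Duhamel's formula and
(\ref{cubic}) give
\[
\|w(t)\|\le\|w(0)\|+
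\left|\int_0^t\bigl(K\rho\|w(s)\|+C_1(\eps\rho+\eta)\bigr)\,ds\right| ,
\]
where $C_1$ depends only on $M$. By Gronwall's inequality,
\[
\|w(t)\|\le\bigl(\|w(0)\|+K^{-1}C_1(\eps+\rho^{-1}\eta)\bigr)e^{K\rho|t|}.
\]
Subtracting (\ref{X-b}) from (\ref{xi-psi}) yields
$(\xi-X)-i(\dot\xi-\dot X)=2w+\Oh(\eps)$. In view of (\ref{norms}), we have
$2\|w(0)\|\le d(0)+\Oh(\eps)$ and $d(t)\le2\sqrt2\,\|w(t)\|+\Oh(\eps)$, and
(\ref{master}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Since $d(0)\le C_0$, relations (\ref{norms}) and (\ref{X-b}) show that (\ref{data})
holds with $M=3\|a(0)\|+C_0+1$ when $\eps$ is small. We have $\eta\le\eps^2$ and
$\eps\le\rho^{-1}\eps^2$, so (\ref{master}) gives
\begin{equation}
\label{final}
d(t)\le C(C_0+2)\,\rho^{-1}\eps^2\,e^{K\rho|t|}.
\end{equation}
For $|t|\le\tau_0\rho^{-1}$, the exponential is at most $e^{K\tau_0}$.
\end{proof}

\subsection{Error bound on the extended time scale}

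Because (\ref{master}) holds for all $t$, longer intervals require no new estimate.

\begin{theorem}
\label{thm-extended}
Fix $a(0)\in\ell^2$, $C_0>0$, $C_X>0$, $\alpha\in(0,1)$, and
$0<A\le\alpha/(6C_X^2)$, and let $X$ be given by (\ref{dNLS}) and (\ref{X}). There
exist $\eps_0>0$ and $C>0$ with the following property. If $0<\eps<\eps_0$,
$\eps^{2/(1+\alpha)}\le\rho\le\eps$, $\|X(0)\|+\|\dot X(0)\|\le C_X$, and $\xi$
solves (\ref{KG}) with $d(0)\le C_0\rho^{-1}\eps^2$, then
\[
d(t)\le C\rho^{-1-\alpha}\eps^2\qquad\text{for } |t|\le A|\log\rho|\,\rho^{-1}.
\]
\end{theorem}

\begin{remark}
In \cite[Theorem 2]{PPP}, the constant $C_X$ bounds $\|X(t)\|+\|\dot X(t)\|$ for all
$t$, and $A<\alpha/k_0$ with a constant $k_0\ge6C_X^2$. Every $A$ allowed there is
thus allowed here.
\end{remark}

\begin{proof}
Now $d(0)\le C_0\rho^\alpha\le C_0\eps^\alpha$, so
$\|\xi(0)\|+\|\dot\xi(0)\|\le C_X+C_0\eps^\alpha$. Also
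$2\|b(0)\|\le C_X+\Oh(\eps)$ by (\ref{X-b}). For small $\eps$, condition
(\ref{data}) therefore holds with $M=2C_X/\sqrt3>C_X$, for which $K=6C_X^2$. As
before, we obtain (\ref{final}). On the stated interval,
$e^{K\rho|t|}\le\rho^{-KA}\le\rho^{-\alpha}$.
\end{proof}

\subsection{Error bounds for the generalized dNLS equations}

For smaller $\rho$, we only have to choose $W$ closer to the square root of
$I-\eps S$. Recall the binomial series
\[
\sqrt{1-x}=1-\sum_{m\ge1}c_mx^m,\qquad
c_1=\tfrac12,\quad c_2=\tfrac18,\quad c_m>0,\quad \sum_{m\ge1}c_m=1 .
\]
For $2\le n\le\infty$, let $W_n:=I-\sum_{1\le m<n}c_m(\eps S)^m$. Equation
(\ref{b-eq}) with $W=W_n$ is equivalent to
\begin{equation}
\label{gdNLS}
2ia'+3\nu|a|^2a=2\sum_{1\le m<n}c_m\eps^{m-1}S^ma .
\end{equation}
For $n=2$, this is (\ref{dNLS}). For $n=3$, the right-hand side has the components
\[
a_{j+1}+a_{j-1}+\frac\eps4\,(a_{j+2}+2a_j+a_{j-2}),
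\]
and (\ref{gdNLS}) is the generalized dNLS equation of \cite{PPP}.

\begin{theorem}
\label{thm-general}
Fix an integer $n\ge2$ and let $X$ be given by (\ref{gdNLS}) and (\ref{X}). Replace
$\eps^2$ by $\eps^n$ in the bounds on $d(0)$ and $d(t)$. Then Theorem
\ref{thm-main} holds in the range $\eps^n\le\rho\le\eps^{n-1}$, and Theorem
\ref{thm-extended} holds in the range $\eps^{n/(1+\alpha)}\le\rho\le\eps^{n-1}$,
where $0<\alpha<1/(n-1)$.
\end{theorem}

\begin{remark}
The case $n=3$ contains Theorems 3 and 4 of \cite{PPP}.
\end{remark}

\begin{proof}
Since $\|\eps S\|\le2\eps<1$, the series gives $\|W_n-I\|\le2\eps$,
$\|W_\infty-I\|\le2\eps$, $\|W_\infty-W_n\|\le(2\eps)^n$, and
$W_\infty^2=I-\eps S$. Hence
\[
\eta\le\bigl(\|W_\infty\|+\|W_n\|\bigr)\|W_\infty-W_n\|\le3(2\eps)^n .
\]
In the first range $\rho^{-1}\eps^n\le1$, and in the second
$\rho^{-1}\eps^n\le\rho^\alpha$. So (\ref{data}) holds for small $\eps$ with the
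same values of $M$ as above, and $e^{K\rho|t|}$ has the same bounds. In both ranges
$\eps\le\rho^{-1}\eps^n$, so the bracket in (\ref{master}) is at most
$(C_0+1+3\cdot2^n)\rho^{-1}\eps^n$.
\end{proof}

\section{Applications and scope of the method}

We close with three further uses of Proposition \ref{prop} and a comment on what it
does not cover.

\medskip
{\bf 1. Other lattices.} The proofs use only that $S$ is a real symmetric operator
on an $\ell^2$ space with $\|S\|\le2$. They apply to the periodic chain, with
constants independent of its length. After rescaling $S$ and $\eps$, they apply to
$\Z^d$ and to any bounded symmetric coupling. Translation invariance plays no role.

\medskip
{\bf 2. The equations given by the normal form.} The two dNLS equations obtained in
\cite[Section 3]{PPP} on the periodic chain are (\ref{b-eq}) written for the unknown
$\sqrt{2\rho}\,\bar b$. There, $W$ consists of the entries of $W_\infty$ that
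connect sites at distance less than $n$, with $n=2$ or $n=3$. This truncation
changes only the powers $S^m$ with $m\ge n$, and it does not increase their norms,
because their entries are nonnegative. Thus $\|W-I\|\le2\eps$ and
$\|W_\infty-W\|\le(2\eps)^n$, and Theorem \ref{thm-general} justifies these
equations too, directly in the original variables. The normal form theorem itself
is neither used nor reproved here.

\medskip
{\bf 3. Arbitrarily small amplitudes.} The choice $W=W_\infty$ gives $\eta=0$. With
this equation, an initial error $\Oh(\eps)$ remains $\Oh(\eps)$ for
$|t|\le\tau_0\rho^{-1}$, with a constant depending on $\tau_0$ but not on
$\rho\in(0,\eps]$.

\medskip
{\bf 4. Limitations.} Lemma \ref{lemma-xi} uses conservation of energy and the sign
of the quartic potential, both of which belong to the setting of \cite{PPP}. For the
driven lattices of \cite{Muda1,Muda2}, it would have to be replaced by another a
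priori bound. In addition, (\ref{master}) gives no accuracy beyond $\Oh(\eps)$. This
is enough for all the theorems above, since $\eps\le\rho^{-1}\eps^n$ in their ranges.

\begin{thebibliography}{99}

\bibitem{BDJ} B. Bid\'egaray-Fesquet, E. Dumas, and G. James, ``From Newton's cradle
to the discrete $p$-Schr\"odinger equation'', SIAM J. Math. Anal. {\bf 45} (2013),
3404--3430; arXiv:1306.2105.

\bibitem{Eckhaus} W. Eckhaus, ``New approach to the asymptotic theory of nonlinear
oscillations and wave-propagation'', J. Math. Anal. Appl. {\bf 49} (1975), 575--611.

\bibitem{KSM} P. Kirrmann, G. Schneider, and A. Mielke, ``The validity of modulation
equations for extended systems with cubic nonlinearities'', Proc. Roy. Soc.
Edinburgh A {\bf 122} (1992), 85--91.

\bibitem{MN} N. Masmoudi and K. Nakanishi, ``From nonlinear Klein--Gordon equation
to a system of coupled nonlinear Schr\"odinger equations'', Math. Ann. {\bf 324}
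(2002), 359--389.

\bibitem{MJKA} A.M. Morgante, M. Johansson, G. Kopidakis, and S. Aubry, ``Standing
wave instabilities in a chain of nonlinear coupled oscillators'', Physica D
{\bf 162} (2002), 53--94.

\bibitem{Muda1} Y. Muda, F.T. Akbar, R. Kusdiantara, B.E. Gunara, and H. Susanto,
``Reduction of damped, driven Klein--Gordon equations into a discrete nonlinear
Schr\"odinger equation: justification and numerical comparisons'', arXiv:1911.01631.

\bibitem{Muda2} Y. Muda, F.T. Akbar, R. Kusdiantara, B.E. Gunara, and H. Susanto,
``Justification of the discrete nonlinear Schr\"odinger equation from a
parametrically driven damped nonlinear Klein--Gordon equation and numerical
comparisons'', arXiv:1911.08514.

\bibitem{PP} S. Paleari and T. Penati, ``An extensive resonant normal form for an
arbitrary large Klein--Gordon model'', arXiv:1404.2730.

\bibitem{PPP} D. Pelinovsky, T. Penati, and S. Paleari, ``Approximation of
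small-amplitude weakly coupled oscillators by discrete nonlinear Schr\"odinger
equations'', Rev. Math. Phys. {\bf 28} (2016), 1650015. Theorem and section numbers
refer to arXiv:1509.06389.

\bibitem{PPP2} D.E. Pelinovsky, T. Penati, and S. Paleari, ``Existence, linear
stability and long-time nonlinear stability of Klein--Gordon breathers in the
small-amplitude limit'', arXiv:1905.11647.

\bibitem{SVM} J.A. Sanders, F. Verhulst, and J. Murdock, {\em Averaging Methods in
Nonlinear Dynamical Systems}, 2nd edition, Springer, New York, 2007.

\bibitem{SNLV} S.R. Sanders, J.M. Noworolski, X.Z. Liu, and G.C. Verghese,
``Generalized averaging method for power conversion circuits'', IEEE Trans. Power
Electron. {\bf 6} (1991), 251--259.

\end{thebibliography}

\end{document}
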